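\documentclass[11pt]{amsart}
\usepackage{mathrsfs,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\bc}{\mathbb{C}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\pn}{\mathbb{P}^n}
\newcommand{\lpn}{L\mathbb{P}^n}
\newcommand{\tr}{\mathscr{T}(S^1)}
\newcommand{\ds}{\mathscr{D}(S^1)}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Self-maps of the loop space of $\mathbb{P}^n$]
{A short proof of Zhang's theorem on holomorphic self-maps of the
loop space of $\mathbb{P}^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Loop space, Projective space, Holomorphic retraction,
Automorphism group}

\subjclass[2020]{32H02, 58B12, 46G20, 58D15}

\begin{abstract}
By a theorem of N.~Zhang, a holomorphic self-map of the $C^k$ or
$W^{k,p}$ loop space of $\mathbb{P}^n$ acts as the identity on second
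cohomology exactly when it is a reparametrization followed by a loop
of projective transformations. We give a short and elementary proof.
\end{abstract}

\maketitle

\section{Introduction}

Let $S^1$ be the unit circle in $\bc$. Throughout, loops belong to one
fixed class, either $C^k$ with $1\le k\le\infty$, or $W^{k,p}$ with
$k$ a positive integer and $1\le p<\infty$. The loops in a finite
dimensional complex manifold $M$ form a complex Banach or Fr\'echet
manifold $LM$ (see \cite{l04}). The purpose of this note is to
simplify the proof of the main theorem of Zhang \cite{z14}, which
concerns $M=\pn$, $n\ge1$.

Two kinds of holomorphic self-maps of $\lpn$ appear in that theorem.
With $G=PGL(n+1,\bc)$, a loop $\gamma\in LG$ acts by
$(\gamma x)(t)=\gamma(t)(x(t))$. Next, denote by $\tr$ the set of all
$\phi:S^1\to S^1$ for which $x\mapsto x\circ\phi$ maps $L\bc$
continuously into itself. Such a $\phi$ acts on $\lpn$ by
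$f_\phi(x)=x\circ\phi$ (see Proposition \ref{pullback}).

The group $H^2(\lpn,\bz)$ is infinite cyclic (see the references in
\cite[Section 1]{z14}), so a holomorphic self-map $f$ of $\lpn$ acts
on it as multiplication by an integer $m_f$. This fact serves only to
define $m_f$.

\begin{thm}[Zhang] \label{main}
A holomorphic map $f:\lpn\to\lpn$ satisfies $m_f=1$ if and only if
$f=\gamma\circ f_\phi$ for some $\gamma\in LG$ and $\phi\in\tr$.
\end{thm}

Write $\ds$ for the group of invertible elements of the monoid $\tr$.
It acts faithfully on $\lpn$ by $\phi\mapsto f_{\phi^{-1}}$.

\begin{cor}[Zhang] \label{aut}
The holomorphic automorphisms of $\lpn$ form the group
$LG\rtimes\ds$.
\end{cor}

The proof in \cite{z14} reduces to the case where $f$ fixes the
constant loops. It then studies a family of rational curves in $\lpn$,
with the help of a lifting lemma of Lempert and Szab\'o \cite{ls}, to
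show that $f(x)(S^1)\subset x(S^1)$ and that $f$ is linear on
$L\bc^n$. Finally it quotes the linear case of \cite[Lemma 3.1]{z03},
which classifies the homogeneous polynomials on $L\bc$ having no zero
on $L(\bc\setminus\{0\})$. Zhang later treated spaces of maps from
other compact manifolds, by way of a general theory of range
decreasing maps \cite{z23}. We know that paper only from its abstract,
so our comparison is with \cite{z14}.

We keep Zhang's reduction, and his plan of passing from a restriction
on the range to linearity and then to evaluation maps. The rational
curves, the lifting lemma and the classification are all dispensed
with. We show instead that a holomorphic retraction $\lpn\to\pn$
cannot send a loop into a hyperplane that the loop avoids. This takes
a few lines, using translation by the loop. Linearity then follows
from Liouville's theorem, and a single limit shows that the retraction
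is an evaluation map.

The tools are familiar ones. Translations by loops are used for
another purpose, with $n=1$, in \cite[Section 2]{z03}. Condition
(\ref{range}) below is of the kind found in the
Gleason--Kahane--\.Zelazko theorem \cite{gl,kz}, although that theorem
is not needed. The limit is a version of the peak point argument from
the theory of uniform algebras (see \cite{ga}).

Section 2 collects the standard facts that we use, and Section 3
proves the theorem and its corollary. For holomorphic maps in infinite
dimensions the reader may consult \cite{h}.

\section{Preliminaries}

We need the following basic properties of the complex structure of
$LM$ (see \cite{l04}). Composition with a holomorphic map $M\to M'$ is
a holomorphic map $LM\to LM'$; in particular the action
$LG\times\lpn\to\lpn$ is holomorphic. If $U\subset M$ is open, then
$LU$ is an open submanifold of $LM$. The evaluations $E_t(x)=x(t)$ are
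holomorphic, and so is the inclusion $\iota:M\to LM$ of the constant
loops, by which we regard $M$ as a subset of $LM$. As $\pn$ is simply
connected, $\lpn$ is connected.

The \emph{degree} of a holomorphic map $\alpha:\pn\to\pn$ will mean
the integer $d$ by which it acts on $H^2(\pn,\bz)$. It is a homotopy
invariant. We recall a classical fact.

\begin{prop} \label{degree}
One always has $d\ge0$, and $d=1$ if and only if $\alpha\in G$.
\end{prop}

\begin{proof}
A holomorphic line bundle on $\pn$ is determined by its Chern class,
so $\alpha^*\mathcal{O}(1)\simeq\mathcal{O}(d)$. Pulling back the
homogeneous coordinates, we see that $d\ge0$ and that $\alpha$ is
given by $n+1$ forms of degree $d$ with no common zero in $\pn$. For
$d=1$ this says that $\alpha\in G$. Conversely, $G$ is connected, so
its elements have degree one.
\end{proof}

The next proposition, a case of \cite[Proposition 2.1]{z14}, justifies
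the notation $f_\phi$. Beyond that it is needed only for Corollary
\ref{aut}.

\begin{prop} \label{pullback}
If $\phi\in\tr$, then $f_\phi$ is a holomorphic self-map of $\lpn$.
\end{prop}

\begin{proof}
For each hyperplane $H$, the map $f_\phi$ is a continuous linear
operator on the open set $L(\pn\setminus H)\simeq L\bc^n$. So it is
enough to see that every loop $x$ avoids some hyperplane. Cover $S^1$
by finitely many closed arcs, on each of which, after a permutation of
coordinates, $x=[1,x_1,\dots,x_n]$ with $x_j$ absolutely continuous.
Given $a_1,\dots,a_n\in\bc$, the numbers $a_0$ for which
$a_0+\sum a_jx_j$ has a zero on the arc form a rectifiable curve,
which has area zero. By Fubini's theorem, $x$ avoids almost every
hyperplane.
\end{proof}

\section{Proof of Theorem \ref{main}}

By a \emph{retraction} we mean a holomorphic map $g:\lpn\to\pn$ such
that $g(\zeta)=\zeta$ for every constant loop $\zeta$.

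\begin{lemma} \label{avoid}
Let $g$ be a retraction and $H\subset\pn$ a hyperplane. If a loop $x$
does not meet $H$, then $g(x)\notin H$.
\end{lemma}

\begin{proof}
Identify $\pn\setminus H$ with $\bc^n$. Translation by $v\in\bc^n$
extends to an element $T_v\in G$, which depends holomorphically on $v$
and fixes $H$ pointwise. Write $T_{rx}\in LG$ for the loop
$t\mapsto T_{rx(t)}$. Then
\[
  \alpha_r(\zeta)=g(T_{rx}\,\zeta),\qquad \zeta\in\pn,\quad 0\le r\le1,
\]
is a homotopy of holomorphic self-maps of $\pn$, and $\alpha_0$ is the
identity. By Proposition \ref{degree}, $\alpha_1$ is injective. If
$\zeta\in H$, then $T_x\zeta$ is the constant loop $\zeta$, so
$\alpha_1(\zeta)=\zeta$. Since $0\notin H$, it follows that
$g(x)=\alpha_1(0)\notin H$.
\end{proof}

\begin{prop} \label{evaluation}
Every retraction $g$ equals $E_s$ for some $s\in S^1$.
\end{prop}

\begin{proof}
Fix an affine chart $\bc^n\subset\pn$ and let $x\in L\bc^n$. By Lemma
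\ref{avoid}, $g(x)$ lies in $\bc^n$, and every affine hyperplane
through $g(x)$ meets $x(S^1)$. Thus
\begin{equation} \label{range}
  \ell(g(x))\in\ell(x(S^1))
  \quad\text{for every linear form } \ell \text{ on } \bc^n.
\end{equation}
In particular, the entire map $\bc\ni\lambda\mapsto g(\lambda x)$ is
bounded by a constant times $|\lambda|$. Liouville's theorem gives
$g(\lambda x)=\lambda g(x)$, and differentiation at $\lambda=0$ gives
$g(x)=dg_0(x)$. Hence $g$ is complex linear on $L\bc^n$.

Let $e=(1,0,\dots,0)\in\bc^n$, and let $y$ be the loop $y(t)=te$.
Applying (\ref{range}) to $y$ and the coordinate forms, we find that
$g(y)=se$ with $s\in S^1$. Take any linear form $\ell$ with
$\ell(e)=\bar s$, and any $x\in L\bc^n$. For $N=1,2,\dots$, condition
(\ref{range}) for the loop $x+Ny$ provides $t_N\in S^1$ with
$\ell(g(x)+Nse)=\ell(x(t_N)+Nt_Ne)$, that is,
\[
  \ell\bigl(x(t_N)-g(x)\bigr)=N(1-\bar s\,t_N).
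\]
The left side is bounded, so $t_N\to s$. The right side has
non-negative real part, so in the limit
\[
  \re\ell\bigl(x(s)-g(x)\bigr)\ge0 .
\]
Replacing $x$ by $-x$ and by $\pm ix$, we get $\ell(x(s)-g(x))=0$. The
forms with $\ell(e)=\bar s$ span the dual of $\bc^n$, so $g=E_s$ on
the open set $L\bc^n$. By the identity theorem, $g=E_s$ on $\lpn$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $E_t\circ\iota$ is the identity, we have
$\iota^*f^*E_t^*=m_f\,\iota^*E_t^*=m_f$ on $H^2(\pn,\bz)$. So each map
$E_t\circ f\circ\iota:\pn\to\pn$ has degree $m_f$. If
$f=\gamma\circ f_\phi$, this map is $\gamma(t)\in G$, and $m_f=1$.

Conversely, suppose $m_f=1$. By Proposition \ref{degree},
$\gamma(t):=E_t\circ f\circ\iota$ belongs to $G$. Choose
$\zeta_0,\dots,\zeta_{n+1}\in\pn$ in general position. The map
$\alpha\mapsto(\alpha(\zeta_0),\dots,\alpha(\zeta_{n+1}))$ is a
biholomorphism from $G$ onto the open set of tuples in general
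position in $(\pn)^{n+2}$. It carries $\gamma$ to
$(f(\zeta_0),\dots,f(\zeta_{n+1}))$, a loop of the given class. Hence
$\gamma\in LG$.

The holomorphic map $h=\gamma^{-1}\circ f$ fixes the constant loops,
so each $E_t\circ h$ is a retraction. By Proposition \ref{evaluation},
$E_t\circ h=E_{\phi(t)}$ for some $\phi(t)\in S^1$. In other words,
$h(x)=x\circ\phi$ for all $x\in\lpn$. Restricting $h$ to the loops in
a coordinate axis $\bc\subset\bc^n\subset\pn$, we see that
$x\mapsto x\circ\phi$ maps $L\bc$ continuously into itself. Thus
$\phi\in\tr$ and $f=\gamma\circ f_\phi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{aut}]
Both $LG$ and, by Proposition \ref{pullback}, $\ds$ act by
automorphisms. They intersect trivially, because only the identity of
$LG$ fixes all constant loops. If $\phi\in\ds$ and $\gamma\in LG$,
then $f_\phi\circ\gamma\circ f_\phi^{-1}$ is the element
$t\mapsto\gamma(\phi(t))$ of $LG$. So $\ds$ normalizes $LG$.

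Now let $f$ be any automorphism. Then $m_f=\pm1$. As $m_f$ is the
degree of $E_t\circ f\circ\iota$, it is non-negative; hence $m_f=1$
and $f=\gamma\circ f_\phi$. The automorphism $f_\phi^{-1}$ has a
decomposition of the same kind and fixes the constant loops, so it
equals $f_\psi$ for some $\psi\in\tr$. Testing on an injective loop,
we find that $\phi\circ\psi$ and $\psi\circ\phi$ are the identity.
Therefore $\phi\in\ds$.
\end{proof}

\end{document}
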